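\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{say}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

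\title{A note on limits of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two klt limits of a family of log Fano pairs are joined, after a base change, by finitely many elementary modifications through klt log Fano pairs. No stability assumption is needed. We also realize every finite simplicial complex as the special skeleton of an affine log Calabi--Yau variety.
\end{abstract}

\maketitle

\section{Introduction}

After a base change, a family of Fano varieties over a punctured curve can be completed with a klt Fano fiber \cite{LX14}. There are usually many ways to do this, so the moduli stack of klt Fano varieties is not separated. Special test configurations are one source of such ambiguity, and one would like to know whether they account for all of it.

\begin{que}[Fibers]\label{q-fiber}
Are any two klt limits of the same family of log Fano pairs joined by a chain of special degenerations?
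\end{que}

A finer question keeps track of the total spaces.

\begin{que}[Families]\label{q-family}
Does the birational map between two completions factor into modifications along special test configurations?
\end{que}

To make this precise, let $R$ be the local ring of a smooth curve at a closed point, with uniformizer $\pi$ and fraction field $K$. Fix a log Fano pair $(X_K,\Delta_K)$ over $K$. As in \cite{AHLH23}, let $\bG_m$ act with weights $(1,-1)$ on
\[
S_R=\Spec R[a,b]/(ab-\pi),
\]
and denote by $0$ the point $a=b=0$.

\begin{defn}\label{d-elem}
A \emph{klt model} of $(X_K,\Delta_K)$ is a family of log Fano pairs $(X,\Delta)\to\Spec R$ with an identification of its generic fiber with $(X_K,\Delta_K)$.

Given klt models $X$ and $X'$, pull back $X$ to $\{a\ne0\}$ and $X'$ to $\{b\neq0\}$. These glue to a $\bG_m$-equivariant family over $S_R\setminus\{0\}$. We say that $X$ and $X'$ differ by an \emph{elementary modification} if this extends to a $\bG_m$-equivariant family of log Fano pairs over $S_R$.
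\end{defn}

The restrictions of such a family to the two axes are special test configurations of $(X_0,\Delta_0)$ and $(X_0',\Delta_0')$ with the same central fiber. The basic known case is the following.

\begin{thm}[\cite{BX19,ABHLX20}]\label{t-BX}
Two klt models with K-semistable central fibers differ by an elementary modification.
\end{thm}

If the generic fiber is K-semistable, semistable reduction \cite{AHLH23,BHLLX21,LXZ22} improves any klt model step by step until Theorem \ref{t-BX} applies (see also \cite{BLXZ25}). If the generic fiber is K-unstable, there is no K-semistable model to aim for. In another direction, when two models have a common complement, an extension over $S_R$ is constructed in \cite{ABB23}, but its central fiber is only known to be slc.

Our main result answers Question \ref{q-family} for all klt models.

\begin{thm}\label{t-main}
Let $X$ and $X'$ be klt models of $(X_K,\Delta_K)$. After a finite base change, there are klt models
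\[
X=X^0,\ X^1,\ \dots,\ X^l=X'
\]
such that $X^{j-1}$ and $X^j$ differ by an elementary modification for $1\le j\le l$.

If a complement $D$ of $(X_K,\Delta_K)$ extends to a family of lc Calabi--Yau pairs on both $X$ and $X'$, then the chain can be chosen so that the same holds on every $X^j$ and on every family over $S_R$ in the chain.
\end{thm}

Restricting to the axes, we get the answer to Question \ref{q-fiber}.

\begin{cor}
Two klt limits of the same family of log Fano pairs are equivalent under the equivalence relation generated by special degenerations. In particular, a log Fano pair is equivalent to each of its klt isotrivial degenerations.
\end{cor}

Example \ref{e-markov} shows that one modification is not enough, even for $\bP^2$.

The proof joins two complements by a segment and follows the minimizing valuations along it. This technique is used in \cite{LX24}, with the normalized volume, to connect Koll\'ar valuations on a klt singularity. We minimize the weight function of \cite{MN15} instead, and we put the segment in general position, as in the proof of the Sarkisov program in \cite{HM13}. The remaining point is that the slc pair given by \cite{ABB23} at each wall is klt. This comes from the inequality in Lemma \ref{l-mid}.

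\medskip

Two special test configurations of one variety are always joined through the trivial one, so Theorem \ref{t-main} does not describe the space of nontrivial ones. The structure of the set of special valuations among the lc places of a complement is asked for in \cite[Problem 41]{XZ26}. Up to scaling, this set is path connected for a klt singularity whose closed point is the only lc center \cite{LX24}. It is connected for a smooth del Pezzo surface with a nodal anticanonical curve \cite{Pen25}. For an affine log Calabi--Yau variety $U$ it is called the \emph{special skeleton} $\cD^{\rm SV}(U)$, and an example with two components is given in \cite{Liu26}. In Section \ref{s-skeleton} we show that every compact polyhedron occurs.

\begin{thm}\label{t-universal}
For every finite simplicial complex $\Sigma$, there is a klt Fano variety $X$ with a reduced divisor $D\sim-K_X$ such that $(X,D)$ is lc and $\cD^{\rm SV}(X\setminus D)$ is homeomorphic to $|\Sigma|$.
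\end{thm}

\medskip

\noindent{\bf Notation and Conventions}: We work over an algebraically closed field $k$ of characteristic zero, and use the terminology of \cite{KM98}. A \emph{log Fano pair} is a projective, geometrically integral klt pair $(X,\Delta)$ with $-K_X-\Delta$ ample. A \emph{family} of log Fano pairs over a regular scheme $T$ is a flat projective morphism $(X,\Delta)\to T$ such that the support of $\Delta$ contains no fiber, $K_{X/T}+\Delta$ is $\bQ$-Cartier, and all fibers are log Fano pairs. A \emph{complement} is an effective $\bQ$-divisor $\Gamma\sim_\bQ-K_X-\Delta$ such that $(X,\Delta+\Gamma)$ is lc. It is a \emph{klt complement} if this pair is klt. A \emph{finite base change} replaces $R$ by a DVR which dominates it and whose fraction field is finite over $K$.

\section{Factorization}

This section contains the proof of Theorem \ref{t-main}. Throughout it, lc places are divisorial.

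\begin{say}[Models]
An \emph{lc model} of $(X_K,\Delta_K)$ is a normal flat projective $R$-scheme $Y$ with generic fiber $X_K$, such that $-K_Y-\Delta_Y$ is ample and $(Y,\Delta_Y+Y_0)$ is lc. Here $Y_0$ is the central fiber, and the subscript $Y$ denotes the closure in $Y$.

Let $\Gamma$ be a complement of $(X_K,\Delta_K)$. An lc model $Y$ is a \emph{$\Gamma$-model} if $K_Y+\Delta_Y+\Gamma_Y\sim_\bQ0$ and $(Y,\Delta_Y+\Gamma_Y+Y_0)$ is lc. By adjunction and its inversion, this is the same as a family of boundary polarized Calabi--Yau pairs over $R$, in the sense of \cite{ABB23}, with generic fiber $(X_K,\Delta_K+\Gamma)$.
\end{say}

We use two valuative criteria for these families: existence of limits and S-completeness.

\begin{thm}[\cite{ABB23}]\label{t-ABB}
Let $\Gamma$ be a complement of $(X_K,\Delta_K)$.
\begin{enumerate}
\item A $\Gamma$-model exists after a finite base change.
\item The family over $S_R\setminus\{0\}$ glued from two $\Gamma$-models extends to a $\bG_m$-equivariant flat projective family of slc pairs $(\cX,\Delta_\cX+\Gamma_\cX)\to S_R$, such that $\Gamma_\cX$ is $\bQ$-Cartier and relatively ample and $K_{\cX/S_R}+\Delta_\cX+\Gamma_\cX\sim_{\bQ,S_R}0$.
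\end{enumerate}
\end{thm}

In (2), $\cX$ is normal and its fiber over $0$ has codimension two. Hence $\cX$ is the Proj of the anti-log-canonical ring of the family over $S_R\setminus\{0\}$. In particular, $(\cX,\Delta_\cX)$ depends only on the two models, and not on $\Gamma$.

\begin{say}[Weight functions]\label{s-weight}
Fix a uniformizer $t$ of $R$, and keep the same element $t$ after every base change. Let $V$ be the set of valuations $v=\ord_E/\ord_E(t)$, where $E$ is a prime divisor over the central fiber of a model. The central fiber of a klt model $X$ gives a point $v_X\in V$.

Let $0\neq\sigma\in H^0(X_K,-m(K_{X_K}+\Delta_K))$. Then $\Omega=\sigma^{-1}\otimes(dt/t)^{\otimes m}$ is a rational $m$-canonical form on any model. Following \cite{MN15}, up to normalization, we set
\[
\wt_\sigma(v)=\frac{1+\frac1m\ord_E(\Omega)}{\ord_E(t)}.
\]
If $Y$ is an lc model and we view $\sigma$ as a rational section of $-m(K_{Y/R}+\Delta_Y)$, then
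\begin{equation}\label{e-wt}
\wt_\sigma(v)=A_{Y,\Delta_Y+Y_0}(v)-\tfrac1m\,v(\dv_Y\sigma).
\end{equation}
Up to an additive constant, $\wt_\sigma$ depends only on the divisor $\Gamma=\frac1m\dv\sigma$ on $X_K$, and it is affine in $\Gamma$. We denote it by $\wt_\Gamma$, and we write $\Sk(\Gamma)\subset V$ for the set of its minimizers.

For a finite base change, restriction of valuations $V'\to V$ is surjective with finite fibers. It preserves $\wt_\sigma$ by the ramification formula (see \cite[Proposition 5.20]{KM98}). So the new set $\Sk(\Gamma)$ is the preimage of the old one.
\end{say}

\begin{lem}\label{l-basic}
Let $\Gamma$ be a complement and let $Y$ be an lc model.
\begin{enumerate}
\item If $Y$ is a $\Gamma$-model, then all lc places of $(Y,\Delta_Y+Y_0)$ lie in $\Sk(\Gamma)$.
\item If $Y$ is a klt model and $v_Y\in\Sk(\Gamma)$, then $Y$ is a $\Gamma$-model.
\item If $(Y,\Delta_Y+Y_0)$ has finitely many lc places, then $Y$ is a klt model.
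\end{enumerate}
\end{lem}

\begin{proof}
Since the generic fiber is klt, all lc places of $(Y,\Delta_Y+Y_0)$ lie over $Y_0$, and we regard them as points of $V$.

Write $\Gamma=\frac1m\dv\sigma$. The divisor $\frac1m\dv_Y\sigma-\Gamma_Y$ is supported on $Y_0$. It is a multiple of $Y_0$: in (1) because it is $\bQ$-linearly trivial, and in (2) because $Y_0$ is prime. Thus in both cases $K_Y+\Delta_Y+\Gamma_Y\sim_\bQ0$, and by \eqref{e-wt} the function $\wt_\Gamma$ differs from $A_{Y,\Delta_Y+\Gamma_Y+Y_0}$ by a constant. In (1), this log discrepancy is nonnegative and vanishes at the lc places of $(Y,\Delta_Y+Y_0)$. In (2), it vanishes at the minimizer $v_Y$, so it is nonnegative on $V$. It is nonnegative on horizontal divisors because $\Gamma$ is a complement. This proves (1) and (2).

For (3), take a log resolution, and let $E$ be the union of the divisors on it with log discrepancy zero. Its components are disjoint, since otherwise there would be infinitely many lc places. The surjection $E\to Y_0$ has connected fibers by \cite[Theorem 5.48]{KM98}, and $Y_0$ is connected. So $E$ is irreducible and $(Y,\Delta_Y+Y_0)$ is plt. By adjunction, the central fiber is klt.
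\end{proof}

\begin{lem}\label{l-mid}
Let $X$ and $X'$ be klt models which are $\Gamma$-models, and let $\cX\to S_R$ be the family in Theorem \ref{t-ABB}(2). Let $Y$ be its restriction to the curve $\{a=b\}$, so that $Y$ is a $\Gamma$-model over $R[\sqrt\pi]$. Then every lc place $u$ of $(Y,\Delta_Y+Y_0)$ satisfies
\[
\wt_G(u)\le\tfrac12\big(\wt_G(v_X)+\wt_G(v_{X'})\big)
\]
for every effective $\bQ$-divisor $G\sim_\bQ-K_{X_K}-\Delta_K$.
\end{lem}

\begin{proof}
Write $G=\frac1m\dv\sigma$ with $m$ sufficiently divisible. Let $p$ and $q$ be the orders of $\sigma$ along $X_0$ and $X'_0$. The valuations $v_X$, $v_{X'}$ and $u$ take the same value $c>0$ on $\pi$. By \eqref{e-wt},
\[
\wt_\sigma(v_X)=-\frac{cp}m,\qquad \wt_\sigma(v_{X'})=-\frac{cq}m .
\]
Pull $\sigma$ back to a rational section $\tilde\sigma$ of $-m(K_{\cX/S_R}+\Delta_\cX)$. It is regular over $\{ab\ne0\}$, and it has order $p$ along $\{b=0\}$ and order $q$ along $\{a=0\}$. So $a^{-q}b^{-p}\tilde\sigma$ is regular outside the fiber over $0$. As $\cX$ is normal, it is regular everywhere.

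Restricting to $a=b=\sqrt\pi$, we see that $\pi^{-(p+q)/2}\sigma$ is regular on $Y$. Since $A_{Y,\Delta_Y+Y_0}(u)=0$, we get from \eqref{e-wt} that
\[
\wt_\sigma(u)=-\tfrac1m\,u(\dv_Y\sigma)\le-\frac{c(p+q)}{2m}. \qedhere
\]
\end{proof}

\begin{lem}\label{l-segment}
Let $X$ and $X'$ be klt models with $v_X\ne v_{X'}$. There are klt complements $\Gamma_0,\Gamma_1$, rational numbers $0=s_0<s_1<\dots<s_{l+1}=1$, and valuations $w_0=v_X,w_1,\dots,w_l=v_{X'}$ in $V$, such that the following hold for
\[
\Gamma_s=(1-s)\Gamma_0+s\Gamma_1\quad\text{and}\quad\ell=\wt_{\Gamma_1}-\wt_{\Gamma_0}.
\]
\begin{enumerate}
\item For $0\le j\le l$ and rational $s\in(s_j,s_{j+1})$, we have $\Sk(\Gamma_s)=\{w_j\}$.
\item For $1\le j\le l$, the set $\Sk(\Gamma_{s_j})$ contains $w_{j-1}$ and $w_j$, and the restriction of $\ell$ to this set has finite fibers.
\end{enumerate}
If $X$ and $X'$ are $D$-models for a complement $D$, we can also arrange that $w_j\in\Sk(D)$ for all $j$.
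\end{lem}

\begin{proof}
Put $L=-K_X-\Delta$. Let $H$ be the generic fiber of $\frac1m$ times a general member of $|mL|$, with $m\ge2$ sufficiently divisible. By Bertini's theorem $(X,\Delta+H_X+X_0)$ is plt. Thus $H$ is a klt complement with $\Sk(H)=\{v_X\}$. In the same way we find a klt complement $H'$ with $\Sk(H')=\{v_{X'}\}$.

Choose a projective resolution $g\colon W\to X$ which dominates $X'$, and an effective $\bQ$-divisor $F$ on $W$, with the following properties (cf.\ \cite[Proposition 2.61]{KM98}). The divisor $g^*L-F$ is ample, and there is an snc divisor $\Xi$ containing $F$, $W_0$, the exceptional locus, and the strict transforms of $\Delta$, $H_X$, $H'_X$, and of $D_X$ if $D$ is given. Write $W_0=\sum_{i=1}^rN_iE_i$ and $v_i=\ord_{E_i}/N_i$.

Suppose that $\Gamma$ is a complement and that $g$ is a log resolution of $(X,\Delta+\Gamma_X+X_0)$. Normalize $\wt_\Gamma$ so that $\min_i\wt_\Gamma(v_i)=0$. Then $\wt_\Gamma$ is the log discrepancy function of an snc divisor on $W$ with coefficients at most one, so its minimum on $V$ is zero. If $\Gamma$ is a klt complement, only the $E_i$ with $\wt_\Gamma(v_i)=0$ have coefficient one. Therefore:
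\begin{itemize}
\item[$(*)$] for such a klt complement, $\Sk(\Gamma)$ consists of the valuations in $V$ which are monomial along the strata of the union of these $E_i$.
\end{itemize}

If $D$ is given, then $v_X,v_{X'}\in\Sk(D)$ by Lemma \ref{l-basic}(1). In this case we replace $H$ and $H'$ by $(1-\delta)D+\delta H$ and $(1-\delta)D+\delta H'$, for a small rational $\delta>0$. These are klt complements with the same sets of minimizers as before. Since there are finitely many $v_i$, for small $\delta$ and all $s\in[0,1]$, every $v_i$ which minimizes $(1-s)\wt_H+s\,\wt_{H'}$ lies in $\Sk(D)$.

Now we perturb. Let $e=(e_1,\dots,e_r)$ be a rational point in a fixed small ball around $0\in\bR^r$, so that $g^*L-F-\sum e_iN_iE_i$ is ample. Choose a general effective $\bQ$-divisor $B$ in this class, with coefficients at most one, such that $B+\Xi$ has snc support and $B$ has no component in $\Xi$. Let $G$ be the generic fiber of $g_*(B+F)$. By \eqref{e-wt}, we may take
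\[
\wt_G(v_i)=A_{X,\Delta+X_0}(v_i)-v_i(F)-e_i .
\]
For a rational $\varepsilon>0$, put
\[
\Gamma_0=(1-\varepsilon)H+\varepsilon G,\qquad\Gamma_1=(1-\varepsilon)H'+\varepsilon G,
\]
and consider the affine functions
\[
\lambda_i(s)=(1-s)\,\wt_{\Gamma_0}(v_i)+s\,\wt_{\Gamma_1}(v_i).
\]
We fix $\varepsilon$ so small that the following hold for all choices of $e$ and $B$:
\begin{itemize}
\item $\Gamma_0$ and $\Gamma_1$ are klt complements;
\item $\min_i\lambda_i(0)$ is attained only at $v_X$, and $\min_i\lambda_i(1)$ only at $v_{X'}$;
\item if $D$ is given, then for $s\in[0,1]$, $\min_i\lambda_i(s)$ is attained only at points of $\Sk(D)$.
\end{itemize}

Changing $e$ translates the graphs of the $\lambda_i$ independently of each other. So for $e$ outside finitely many hyperplanes, these lines are distinct and no three of them have a common point. Fix such an $e$. Let $s_1<\dots<s_l$ be the break points of $\min_i\lambda_i$ in $(0,1)$; they are rational. Let $w_j$ be the $v_i$ which attains the minimum on $(s_j,s_{j+1})$. Then (1) follows from $(*)$, and the last assertion of the lemma holds by the choice of $\varepsilon$.

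At $s=s_j$ exactly two of the $v_i$ attain the minimum, namely $w_{j-1}$ and $w_j$. By $(*)$, $\Sk(\Gamma_{s_j})$ consists of these two points and the rational points of finitely many segments joining them, one for each component of the intersection of the two divisors. As $g$ is a log resolution for both $\Gamma_0$ and $\Gamma_1$, the function $\ell$ is affine on each segment. Its values at the end points are the slopes of two distinct lines which meet, so they are different. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
If $v_X=v_{X'}$, then $X$ and $X'$ are isomorphic in codimension one. They are then isomorphic, as $-K_X-\Delta$ and $-K_{X'}-\Delta'$ are ample. So we assume $v_X\ne v_{X'}$ and apply Lemma \ref{l-segment}.

For $0<j<l$, pick a rational $s\in(s_j,s_{j+1})$. By Theorem \ref{t-ABB}(1), there is a $\Gamma_s$-model $X^j$ after a finite base change. We make one base change which works for all $j$. By \ref{s-weight}, $\Sk(\Gamma_s)$ is now the finite set of extensions of $w_j$. Hence by Lemma \ref{l-basic}(1) and (3), $X^j$ is a klt model and $v_{X^j}$ extends $w_j$. Let $X^0$ and $X^l$ be the base changes of $X$ and $X'$.

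Fix $1\le j\le l$ and put $\Gamma=\Gamma_{s_j}$. The valuations $v_{X^{j-1}}$ and $v_{X^j}$ lie in $\Sk(\Gamma)$, so $X^{j-1}$ and $X^j$ are $\Gamma$-models by Lemma \ref{l-basic}(2). Let $\cX\to S_R$ and $Y$ be as in Lemma \ref{l-mid} for these two models. The fiber of $\cX$ over $0$ is $Y_0$, so we must show that $Y$ is a klt model.

Let $u$ be an lc place of $(Y,\Delta_Y+Y_0)$. It lies in $\Sk(\Gamma)$ by Lemma \ref{l-basic}(1). On this set $(1-s_j)\wt_{\Gamma_0}+s_j\wt_{\Gamma_1}$ is equal to a constant $c$, and therefore
\[
\wt_{\Gamma_0}=c-s_j\ell,\qquad\wt_{\Gamma_1}=c+(1-s_j)\ell\qquad\text{on }\Sk(\Gamma).
\]
Apply Lemma \ref{l-mid} with $G=\Gamma_0$ and with $G=\Gamma_1$. Since $0<s_j<1$, the two inequalities bound $\ell(u)$ from opposite sides, and we obtain
\[
\ell(u)=\tfrac12\big(\ell(w_{j-1})+\ell(w_j)\big).
\]
By Lemma \ref{l-segment}(2) and \ref{s-weight}, only finitely many points of $\Sk(\Gamma)$ satisfy this equation. So $Y$ is a klt model by Lemma \ref{l-basic}(3).

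Finally, suppose $D$ is given. Then $v_{X^j}\in\Sk(D)$, so each $X^j$ is a $D$-model by Lemma \ref{l-basic}(2). Theorem \ref{t-ABB}(2) extends $D$ over $S_R$, and the underlying family is again $\cX$, since it does not depend on the complement.
\end{proof}

\begin{expl}\label{e-markov}
The triples $(2,5,29)$ and $(5,13,194)$ solve the Markov equation. By \cite{HP10}, the surfaces
\[
\bP(2^2,5^2,29^2)\quad\text{and}\quad\bP(5^2,13^2,194^2)
\]
are the central fibers of two klt models of $\bP^2_K$, for a suitable $R$. Suppose these models differ by an elementary modification, and let $Z$ be the fiber over $0\in S_R$. Then $Z$ is a klt $\bQ$-Gorenstein degeneration of $\bP^2$. By \cite{HP10} it has at most three singular points, and they are Wahl singularities. In a $\bQ$-Gorenstein deformation, a Wahl singularity either persists or is smoothed. As $Z$ deforms to both surfaces, it has singular points of indices $2$, $5$, $13$, $29$ and $194$, which is impossible. So Theorem \ref{t-BX} does not extend to all klt models, and a chain is needed.
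\end{expl}

\section{Special skeleta}\label{s-skeleton}

\begin{say}
Let $X$ be a klt Fano variety and $D\sim-K_X$ a reduced divisor with $(X,D)$ lc. Put $U=X\setminus D$. Let $U^{\rm trop}$ be the cone of all quasi-monomial lc places of $(X,D)$, including the trivial valuation. Let $\cR=\bigoplus_mH^0(X,mrD)$ for a sufficiently divisible $r$. A valuation $v\in U^{\rm trop}$ is \emph{finitely generated} if $\Gr_v\cR$ is finitely generated, and \emph{special} if moreover $\operatorname{Proj}\Gr_v\cR$ is klt. The special skeleton $\cD^{\rm SV}(U)$ is the set of nontrivial special valuations in $U^{\rm trop}$ up to scaling. It depends only on $U$ by \cite[Theorem 1.1]{Liu26}.

Write $v\preceq v'$ if $v(f)\le v'(f)$ for all $f\in\cO(U)$.
\end{say}

\begin{thm}[{\cite[Theorem 1.3]{Liu26}}]\label{t-Liu}
A valuation in $U^{\rm trop}$ is special if and only if it is finitely generated and maximal for $\preceq$.
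\end{thm}

\begin{say}[The construction]\label{s-constr}
We view $\Sigma$ as a family of subsets of $\{1,\dots,n\}$ containing $\emptyset$. We take $n\geq 2$ so large that $\{1,\dots,n\}\notin\Sigma$. Let $e_1,\dots,e_n$ be the standard basis of $\bR^n$, and put $e_I=\sum_{i\in I}e_i$. Define
\[
C=\sum_{I\notin\Sigma}\bR_{\ge0}\cdot(-e_I),\qquad Q=\{m\in C^\vee\mid m_i\ge-1\text{ for all }i\}.
\]
The set $Q$ contains $[-1,0]^n$, and it is bounded because $\sum m_i\le0$ on $C^\vee$. Let $P$ be the projective toric variety of the rational polytope $Q$, with torus coordinates $x_1,\dots,x_n$. Its invariant divisors are $D_1,\dots,D_n$, given by the $e_i$, and divisors $D_I$, given by those $-e_I$ which span extremal rays of $C$. The divisor $\sum D_i$ is $\bQ$-Cartier and ample with polytope $Q$. Its complement is $P^\circ=\Spec k[C^\vee\cap\bZ^n]$.

Let $h=1+x_1+\dots+x_n$, and let $H$ be the closure of $\{h=0\}$. The function $h$ has order $0$ along each $D_i$ and order $-1$ along each $D_I$. So the divisor of the form $h^{-1}\big(\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\big)^{\otimes2}$ on $P$ is $-2B_P$, where
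\[
B_P=\sum D_i+\tfrac12\sum D_I+\tfrac12H .
\]
On $\bP^n$, the same form defines an snc boundary. It has coefficient $1$ along the hyperplanes $\{x_i=0\}$, and coefficient $\frac12$ along $\{h=0\}$ and the hyperplane at infinity. Thus $(P,B_P)$ is lc, and its lc places are the monomial valuations $v_\alpha$ with $\alpha\in\bR_{\ge0}^n$.

Let $(P\times\bP^1,B)$ be the product of $(P,B_P)$ with $\big(\bP^1_z,\frac12[2]+\frac12[-2]+[\infty]\big)$. Its lc places are the valuations $v_{\alpha,\beta}$ which are monomial in $x_1,\dots,x_n,z$, with
\[
v_{\alpha,\beta}(x_i)=\alpha_i\ge0,\qquad v_{\alpha,\beta}(z)=-\beta\le0 .
\]
As $C\cap\bR^n_{\ge0}=\{0\}$, only the trivial one has a center on $P^\circ\times\bA^1$.

Let $\rho\colon X\to P\times\bP^1$ be the normal double cover given by
\[
y^2=h\cdot(z^2-4).
\]
Its branch divisor consists of the components of $B$ with coefficient $\frac12$. Hence $D=\rho^*\lfloor B\rfloor$ is reduced and ample, and $K_X+D=\rho^*(K_{P\times\bP^1}+B)$. The form $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\wedge\frac{dz}y$ has divisor $-D$. It follows that $(X,D)$ is lc and that $U^{\rm trop}$ consists of all extensions of the valuations $v_{\alpha,\beta}$. The nontrivial ones are centered in $D$, so $X$ is a klt Fano variety.
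\end{say}

\begin{say}[Functions and valuations]\label{s-fun}
Adjoin elements $w$ and $\zeta$ with
\[
w^2=h,\qquad z=\zeta+\zeta^{-1},\qquad y=w(\zeta-\zeta^{-1}).
\]
Then $k(X)$ is the fixed field of $(w,\zeta)\mapsto(-w,\zeta^{-1})$ in $k(x,w,\zeta)$. Let $A$ be the integral closure of $\cO(P^\circ)$ in $k(x,w)$, and let $f\mapsto\bar f$ be the involution of $A$ given by $w\mapsto-w$. The integral closure of $\cO(P^\circ)[z]$ in $k(x,w,\zeta)$ is $A[\zeta^{\pm1}]$. Therefore
\begin{equation}\label{e-OU}
\cO(U)=\Big\{\sum_jf_j\zeta^j\ \Big|\ f_j\in A,\ f_{-j}=\bar f_j\Big\}.
\end{equation}
Let $\nu$ be an extension of $v_\alpha$ to $k(x,w)$, and let $\gamma=\pm\beta$. Then
\begin{equation}\label{e-gauss}
\sum_jf_j\zeta^j\longmapsto\min_j\big(\nu(f_j)+j\gamma\big)
\end{equation}
defines a valuation extending $v_{\alpha,\beta}$. The Galois group of $k(x,w,\zeta)$ over $k(x,z)$ permutes the valuations of this form, and it is transitive on the extensions of $v_{\alpha,\beta}$. So every element of $U^{\rm trop}$ is the restriction of a valuation \eqref{e-gauss}.

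Suppose that some $\alpha_i$ is zero. Then $v_\alpha(h)=0$, and the residue $1+\sum_{\alpha_i=0}x_i$ of $h$ is not a square. So $v_\alpha$ has a unique extension $\nu_\alpha$, and $\nu_\alpha(f)=\frac12v_\alpha(f\bar f)$. Consequently $v_{\alpha,0}$ has a unique extension to $k(X)$, which we denote by $u_\alpha$.
\end{say}

\begin{lem}\label{l-max}
The maximal elements of $U^{\rm trop}$ are the valuations $u_\alpha$ with $\supp\alpha\in\Sigma$.
\end{lem}

\begin{proof}
Let $u\in U^{\rm trop}$ extend $v_{\alpha,\beta}$. Suppose that $\alpha'\in\bR^n_{\ge0}$ has a zero coordinate and that $\alpha'-\alpha\in C$. We claim $u\preceq u_{\alpha'}$. Indeed, $v_\alpha\le v_{\alpha'}$ on $\cO(P^\circ)$. For $f=\sum f_j\zeta^j\in\cO(U)$, averaging the terms with indices $j$ and $-j$ in \eqref{e-gauss} and using \eqref{e-OU}, we get
\[
u(f)\le\tfrac12\big(\nu(f_j)+\nu(\bar f_j)\big)=\tfrac12v_\alpha(f_j\bar f_j)\le\tfrac12v_{\alpha'}(f_j\bar f_j)=\nu_{\alpha'}(f_j).
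\]
Taking the minimum over $j$ proves the claim.

Put $I=\supp\alpha$. If $I\notin\Sigma$, we apply the claim to $\alpha'=\alpha-(\min_{i\in I}\alpha_i)\,e_I\neq\alpha$, and see that $u$ is not maximal. If $I\in\Sigma$, we apply it to $\alpha'=\alpha$, and see that $u$ can be maximal only if $u=u_\alpha$.

Conversely, let $\supp\alpha\in\Sigma$ and $u_\alpha\preceq u'$, where $u'$ extends $v_{\alpha',\beta'}$. Evaluating on $z$ gives $\beta'=0$. Evaluating on the monomials in $\cO(P^\circ)$ gives $\alpha'-\alpha\in C$, that is,
\[
\alpha=\alpha'+\sum_{I\notin\Sigma}c_Ie_I\qquad\text{with }c_I\ge0 .
\]
If $c_I>0$, then $I\subset\supp\alpha$, and so $I\in\Sigma$, which is absurd. Thus $\alpha'=\alpha$, and $u'=u_\alpha$ by uniqueness of the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-universal}]
Take $(X,D)$ as in \ref{s-constr}. We first show that every $u_\alpha$ is finitely generated. The covering involution of $\rho$ splits $\cR$ as $\cR^+\oplus yM$. Here $\cR^+$ is the section ring of the invariant divisor $r\lfloor B\rfloor$ on the toric variety $P\times\bP^1$, and $M$ is a finite $\cR^+$-module. In degree $m$, the module $M$ consists of the sections of
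\[
mr\lfloor B\rfloor+\big\lfloor\tfrac12\dv\big(h\cdot(z^2-4)\big)\big\rfloor .
\]
The divisors $H$ and $\{z=\pm2\}$ disappear on rounding down, so this divisor is torus invariant. Hence $\cR^+$ and $M$ are spanned by monomials in $x_1,\dots,x_n,z$.

The valuation $u_\alpha$ is invariant under the involution, and $u_\alpha(y)=0$. Therefore
\begin{equation}\label{e-ualpha}
u_\alpha(f+yg)=\min\{v_{\alpha,0}(f),v_{\alpha,0}(g)\}\qquad\text{for }f,g\in k(x,z).
\end{equation}
As $v_{\alpha,0}$ is monomial, $\Gr_{u_\alpha}\cR^+\cong\cR^+$, and $\Gr_{u_\alpha}\cR\cong\cR^+\oplus M$ as a module over this ring. So $\Gr_{u_\alpha}\cR$ is finitely generated.

By Theorem \ref{t-Liu} and Lemma \ref{l-max}, the special valuations in $U^{\rm trop}$ are exactly the $u_\alpha$ with $\supp\alpha\in\Sigma$. Thus $\alpha\mapsto u_\alpha$ gives a bijection
\[
|\Sigma|=\Big\{\alpha\in\bR^n_{\ge0}\ \Big|\ \sum\alpha_i=1,\ \supp\alpha\in\Sigma\Big\}\longrightarrow\cD^{\rm SV}(U).
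\]
It is continuous by \eqref{e-ualpha}. Since $|\Sigma|$ is compact and the dual complex of $(X,D)$ is Hausdorff, it is a homeomorphism.
\end{proof}

\end{document}
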